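\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ot}{\otimes}
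\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ke}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\title{Homotopy types allowed by the $dd^c$-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact complex manifolds satisfying the $dd^c$-condition are formal. This paper studies the converse. We show that a simply connected homotopy type, together with any two Hodge filtrations which are defined over a number field and allow no holomorphic forms, occurs as a direct factor of a compact complex solvmanifold in any finite range of degrees. Consequently, a simply connected finite complex with even rational cohomology is formal if and only if it is a factor of manifolds satisfying the $dd^c$-condition through arbitrarily high degree. With odd cohomology the converse fails. There are formal, rationally highly connected almost complex manifolds $M$, with a Hodge structure on their cohomology algebra, such that no product $M\times N$ has the cohomology algebra of a $dd^c$-manifold.
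\end{abstract}

\maketitle

\section{Introduction}

The $dd^c$-condition ties the complex structure of a compact manifold to its topology. By the work of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, it has two consequences which can be tested on a homotopy type:
\begin{enumerate}
\item The algebra of differential forms is formal.
\item The cohomology algebra carries a multiplicative Hodge structure. Voisin showed how restrictive this is \cite{Voi}.
\end{enumerate}
Stelzig and Wilson \cite{SW} extended the proof of $(1)$ to manifolds satisfying $dd^c$-type conditions in low degrees only. They used it to exclude complex structures with a given bicomplex from a given real homotopy type.

These arguments are algebraic, and they leave open whether geometry imposes more. Which homotopy types actually occur together with which Hodge filtrations? In particular, is formality all that the $dd^c$-condition demands? We address these questions for simply connected homotopy types, in the low-degree setting of \cite{SW} and up to direct factors. In the absence of holomorphic forms there is no further restriction. In their presence there is one, and it is topological.

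\subsection*{Realizing homotopy types with Hodge filtrations}
Let $\cA(X)$ be the algebra of $\CC$-valued forms on a compact complex manifold, with its filtrations $F$ and $\bar F$. Its abstract counterpart is a \emph{bifiltered cdga}: a commutative differential graded algebra with two multiplicative descending filtrations by subcomplexes. We assume no relation between the filtrations, and no degeneration of their spectral sequences. We call a bifiltered cdga $A$ over a number field $\kk\subset\CC$ \emph{admissible} if it is finite dimensional in each degree, $A^0=\kk$, $A^1=0$, and
\[
F^kA^k=\bar F^kA^k=0\quad\text{for all }k>0 .
\]
The last condition excludes holomorphic and antiholomorphic forms.

\begin{thmintro}[Realization]\label{thm:A}
Let $A$ be admissible and let $j\geq 0$. There is a compact complex solvmanifold $X$ such that $\cA(X)$ agrees through degree $j$, as a bifiltered cdga, with
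\[
A_1\ot\cdots\ot A_n\ot H(B).
\]
Here $B$ is an abelian variety, $A_1=A\ot_\kk\CC$, and each $A_\nu$ is a Galois conjugate of $A_1$, possibly with its two filtrations interchanged.
\end{thmintro}

The precise meaning is given in Definition \ref{defn:equiv}. The theorem prescribes the complex homotopy type, the Dolbeault algebra, the Fr\"olicher differentials and the relative position of the two filtrations, all at once.

Let $K$ be a simply connected finite complex with complex minimal model $\cM_K$. We say that $K$ is a \emph{factor of $X$ through degree $j$} if, for some connected cdga $C$, there is a map $\cM_K\ot C\to\cA(X)$ inducing an isomorphism on cohomology in degrees $\leq j$. The $dd^c$-condition consists of two halves, degeneration and purity. Each half by itself is very flexible.

\begin{corintro}\label{cor:halves}
Every simply connected finite complex $K$ is a factor, through any given degree $j$, of a compact complex manifold whose Fr\"olicher spectral sequence degenerates at $E_1$ in degrees $\leq j$. If $H^{odd}(K;\Q)=0$, one can instead arrange that $H^k$ has a pure Hodge structure for all $k\leq j$.
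\end{corintro}

\subsection*{A converse to the formality theorem}
We say that $X$ is \emph{$dd^c$ through degree $j$} if both halves hold in degrees $\leq j$. Up to a shift of $j$ by one, this is the notion of a $j$-controlled complex structure from \cite{SW}.

\begin{thmintro}\label{thm:B}
Let $K$ be a simply connected finite complex. Assume that $H(K;\CC)$ has a multiplicative bigrading $H^k=\bigoplus_{p+q=k}H^{p,q}$, with $p,q\geq1$ whenever $k>0$. The following are equivalent:
\begin{enumerate}
\item $K$ is formal.
\item For every $j$, the complex $K$ is a factor through degree $j$ of a compact complex manifold which is $dd^c$ through degree $j$.
\item There are a compact complex manifold $X$, which is $dd^c$ through degree $\dim K+3$, and a map $\cM_K\to\cA(X)$ making $H(K;\CC)$ an algebra retract of $H(X;\CC)$.
\end{enumerate}
\end{thmintro}

The hypothesis holds whenever $H^{odd}(K;\Q)=0$, by putting $H^{2p}=H^{p,p}$. It also holds whenever the cohomology algebra has a presentation which is homogeneous for word length, by taking $p$ to be the length. For example, every finite dimensional graded quotient of a polynomial ring over $\Q$ occurs as a tensor factor of the cohomology in $(2)$.

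\subsection*{Restrictions beyond formality}
The hypotheses on holomorphic forms cannot be removed.

\begin{thmintro}\label{thm:C}
For every $r$ there is a closed, simply connected, rationally $r$-connected almost complex manifold $M$ such that:
\begin{enumerate}
\item $M$ is formal.
\item $H(M;\Q)$ carries a multiplicative Hodge structure.
\item $H(M;\CC)$ is not an algebra retract of the cohomology of any compact complex manifold which is $dd^c$ through degree $\dim M$.
\end{enumerate}
In particular, no product $M\times N$ is homotopy equivalent to a $dd^c$-manifold, or to a compact K\"ahler manifold.
\end{thmintro}

Since $M$ is formal, the $d^c$-diagrams of \cite{SW} do not detect this. The obstruction comes from the fact that relations among holomorphic forms hold pointwise. For $1$-forms, this is the principle behind the Castelnuovo--de Franchis theorem and its topological version \cite{Cat}. Here the ring structure forces holomorphic forms of high degree to exist, by an argument in the spirit of \cite{Voi}.

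\subsection*{Methods and scope}
Realization theorems were previously known for fundamental groups of complex manifolds \cite{Tau}, and for rational homotopy types of smooth and almost complex manifolds \cite{Sul}, \cite{Mil}. They do not prescribe Hodge filtrations. The homotopy theory of algebras with such additional structure is developed in \cite{Mor} and \cite{Ste}.

We prove Theorem \ref{thm:A} by exhibiting $A$ as the torus-invariant part of the forms on a nilpotent Lie algebra with complex structure. This can be seen as a holomorphic analogue of the Kan--Thurston theorem \cite{KT}. The construction uses the homotopy pullback familiar from Deligne cohomology (cf.\ \cite{HQ}), the acyclicity of the Weil algebra, stable invariant theory as in \cite{LQ}, and Kostant's theorem \cite{Kos}. The invariants are then isolated geometrically by units of a number field, as in \cite{OT}, on a solvmanifold of the kind studied in \cite{Nak} and \cite{Kas}.

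Theorems \ref{thm:A} and \ref{thm:B} have three limitations. They use complex coefficients, they produce factors rather than entire homotopy types, and they give no control above degree $j$. Theorem \ref{thm:C} applies to all $dd^c$-manifolds.

\tableofcontents

\section{Preliminaries}

All complex manifolds are compact and connected. All cdga's are connected and non-negatively graded. Filtrations on a cdga $A$ are finite in each degree, with $F^0A=A$ and $F^1A^0=0$. We write $\Omega[s]$ for the polynomial forms on the interval. Two maps $C\to A$ are \emph{homotopic} if they are the values at $s=0$ and $s=1$ of a cdga map $C\to A\ot\Omega[s]$.

\begin{defn}\label{defn:equiv}
A \emph{$j$-equivalence} $C\to A$ of bifiltered cdga's is a pair of homotopic cdga maps $f,\bar f$, respecting $F$ and $\bar F$ respectively, such that $\gr_Ff$ and $\gr_{\bar F}\bar f$ induce isomorphisms on cohomology in degrees $\leq j$. It is \emph{strict} if $f=\bar f$. Two bifiltered cdga's \emph{agree through degree $j$} if they receive $(j+1)$-equivalences from a common one.
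\end{defn}

Tensor products of $j$-equivalences are $j$-equivalences, and so are their composites with strict ones. By the five lemma, algebras which agree through degree $j$ have the same cohomology in degrees $\leq j$. This identification respects both filtrations, since $f$ and $\bar f$ induce the same map on cohomology.

Explicitly, $X$ is $dd^c$ through degree $j$ if, for every $k\leq j$,
\[
b_k=\sum_{p+q=k}h^{p,q}_{\delb}\quad\text{and}\quad H^k(X;\CC)=\bigoplus_{p+q=k}F^pH^k\cap\bar F^qH^k .
\]
In that case, holomorphic $k$-forms are closed and inject into $H^k$ for $k\leq j$. By \cite[\S6.2]{SW}, both maps in
\begin{equation}\label{eq:dc}
\cA(X)\longleftarrow(\Ke d^c,d)\longrightarrow(H_{d^c},0)
\end{equation}
then induce isomorphisms on cohomology in degrees $\leq j-1$.

We write $C(\fh)$ for the Chevalley--Eilenberg cochains of a Lie algebra or dg Lie algebra. We write $\fh=\fh^{(1)}\supseteq\fh^{(2)}\supseteq\cdots$ for the lower central series.

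\begin{defn}
A \emph{split Lie algebra} is a finite dimensional nilpotent Lie algebra $\fh$ with a vector space decomposition $\fh=\fh'\oplus\fh''$ into two subalgebras.
\end{defn}

We give type $(1,0)$ to the annihilator of $\fh''$, and type $(0,1)$ to that of $\fh'$. Then $d=\del+\delb$ on $C(\fh)$, so $C(\fh)$ is a bifiltered cdga. Group actions on split Lie algebras are algebraic and preserve both summands.

We will use three standard facts. Call a representation of $\GL(W)$ \emph{polynomial} if it is a finite sum of Schur functors $S_\lambda W$.

\begin{lem}\label{lem:inv}
Let $\Phi$ be a polynomial representation of $\GL(W)$, with $\dim W=m$. Place $W^*$ and $\Phi$ in degree one. In degrees $\leq m$, the algebra $(\Lambda W^*\ot\Lambda\Phi)^{\GL(W)}$ is the free graded-commutative algebra on $E=(\Lambda W^*\ot\Phi)^{\GL(W)}$. The same holds for $\GL(U)\times\GL(U')$ acting on $W=U\oplus U'$, if $\dim U=\dim U'=m$.
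\end{lem}

\begin{proof}
By the Littlewood--Richardson rule, $\Lambda^kW$ occurs in $S_\lambda W\ot S_\mu W$ only if both factors are exterior powers. It then occurs once, through the wedge product. So multiplication $E^{\ot r}\to(\Lambda W^*\ot\Phi^{\ot r})^{\GL(W)}$ is bijective in degrees $\leq m$. Now take coinvariants for the symmetric group on $r$ letters. For a product of two groups, argue in each factor.
\end{proof}

\begin{lem}\label{lem:lin}
Let $f$ be a map of cdga's which are free as algebras in degrees $\leq j+3$. If $f$ induces an isomorphism on the cohomology of the complexes of indecomposables in degrees $\leq j+1$, it induces an isomorphism on cohomology in degrees $\leq j$.
\end{lem}

\begin{proof}
Filter by powers of the augmentation ideal. This filtration is finite in each degree, and its graded pieces are the graded symmetric powers of the indecomposables.
\end{proof}

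\begin{lem}\label{lem:kostant}
Let $H$ be a product of general linear groups, $S$ its diagonal torus, and $\fn$ its Lie algebra of strictly upper triangular matrices. For every finite dimensional representation $V$ of $H$, the inclusion $V^H\to(\Lambda\fn^*\ot V)^S$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $V$ be irreducible of highest weight $\lambda$. By Kostant's theorem \cite{Kos}, the weights of $H^k(\fn;V)$ are the $w(\lambda+\rho)-\rho$ with $w$ of length $k$, each with multiplicity one. Such a weight is zero only for $\lambda=0$ and $w=1$.
\end{proof}

\section{Nilpotent models of bifiltered algebras}

Fix an admissible algebra $A$ over $\kk$. Let $(L,\delta)$ be Quillen's dg Lie algebra of the coalgebra dual to $A$ \cite{Qui}. It is free on the spaces $(A^{k+1})^*$, placed in homological degree $k\geq1$, and there is a natural quasi-isomorphism $C(L)\to A$.

The subspaces $F_p=(F^{p+1}A)^\perp$ generate an ascending filtration of $L$, compatible with $\delta$ and the bracket, and likewise for $\bar F$. The construction commutes with passing to associated graded objects. Hence $C(L)\to A$ is a strict $j$-equivalence for all $j$. Admissibility gives
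\begin{equation}\label{eq:adm}
F_{-1}L=\bar F_{-1}L=0\quad\text{and}\quad F_kL_k=\bar F_kL_k=L_k .
\end{equation}
This section proves the following algebraic form of Theorem \ref{thm:A}.

\begin{thm}\label{thm:alg}
For every $j$ there are a split Lie algebra $\fh$ over $\kk$, an action of a torus $T=\mathbb{G}_m^r$ on $\fh$, and a $j$-equivalence $C(L)\to C(\fh)^T$.
\end{thm}

There are three steps. We first replace $L$ by an ordinary nilpotent Lie algebra with an action of general linear groups. We then enlarge this to a split Lie algebra. Finally, we replace the general linear groups by a torus.

\subsection{A Lie algebra of polynomial forms}

Consider the dg Lie subalgebra
\[
P=L\ \oplus\ \bigoplus_{k\geq1}\langle s^k,s^{k-1}ds\rangle\ot L^{(k)}\ \subseteq\ \Omega[s]\ot L ,
\]
graded homologically, and denote its total differential by $\delta$ as well. It is finite dimensional in each degree and invariant under $s\mapsto1-s$. The evaluation $P\to L$, $x\mapsto x(0)$, has acyclic kernel.

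Let $U$ and $U'$ be vector spaces of dimension $m$, with coordinates $u_i$ and $v_i$. Put $G=\GL(U)\times\GL(U')$. Let $\Omega$ be the algebra of polynomial forms on $U\oplus U'$, and $\Omega^{p,q}$ the forms with $p$ factors $du_i$ and $q$ factors $dv_i$. Consider the elements $y\in\bigoplus_k\Omega^k\ot P_k$ such that
\begin{equation}\label{eq:l}
(d+\delta)y=0,\qquad y|_{s=0}\in\sum_p\Omega^{p,*}\ot F_pL,\qquad y|_{s=1}\in\sum_q\Omega^{*,q}\ot\bar F_qL .
\end{equation}
They form an ordinary Lie algebra. It is nilpotent, because $L^{(k)}$ lies in degrees $\geq k$ while $\Omega\ot\Omega[s]$ lies in degrees $\leq2m+1$. It is graded by \emph{weight}, where each of $u_i,du_i,v_i,dv_i$ has weight one, and the graded pieces are finite dimensional.

Let $\fl$ be the subalgebra generated by the elements of weight $\leq m$. It is finite dimensional, and stable under $G$ and under translations. Form the nilpotent Lie algebra
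\[
\fe=(U\oplus U')\ltimes\fl,\qquad [e,y]=-\del_ey\quad\text{for }e\in U\oplus U' .
\]
Filter $C(\fe)$ by the number of factors from $U^*$ to obtain $F$, and by the number of factors from $U'^*$ to obtain $\bar F$.

\begin{prop}\label{prop:forms}
If $m\geq j+3$, there is a $j$-equivalence $C(L)\to C(\fe)^G$.
\end{prop}

\begin{proof}
Let $\epsilon:\fl\to\Lambda(U\oplus U')^*\ot P$ be evaluation at the origin. For dual bases $y_\alpha$, $y^\alpha$ of $\fl$ and $\fl^*$, put
\[
\Theta=\sum_\alpha y^\alpha\,\epsilon(y_\alpha)\in C(\fe)^G\ot P .
\]
The map $\epsilon$ preserves brackets, and $\epsilon(dy)=\sum_i du_i\,\epsilon(\del_{u_i}y)+dv_i\,\epsilon(\del_{v_i}y)$. Therefore
\[
d\Theta=-\sum y^\alpha\epsilon(dy_\alpha)-\tfrac12[\Theta,\Theta],\qquad
\delta\Theta=-\sum y^\alpha\epsilon(\delta y_\alpha)=\sum y^\alpha\epsilon(dy_\alpha).
\]
So $\Theta$ satisfies the Maurer--Cartan equation and defines a cdga map $C(L)\to C(\fe)^G\ot\Omega[s]$. Let $f$ and $\bar f$ be its values at $s=0$ and $s=1$. By \eqref{eq:l}, they respect $F$ and $\bar F$ respectively. The construction is symmetric in the two filtrations, so it suffices to treat $\gr_Ff$.

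{\bf (Generators)} The representation $\fl^*$ is polynomial. By Lemma \ref{lem:inv}, $C(\fe)^G$ is free in degrees $\leq m$. Its generators of degree $a+b+1$ and filtration $(a,b)$ are dual to
\[
N_{a,b}=\Hom_G(\Lambda^aU^*\ot\Lambda^bU'^*,\fl).
\]
By Pieri's rule, for $a>0$ the representation $\Lambda^aU^*$ occurs exactly twice among the polynomial forms on $U$. It occurs as the constant forms $\omega$, and as their primitives $\kappa\omega=\frac1a\iota_E\omega$, where $E$ is the Euler field. For $a=0$ it occurs once. Thus an element of $N_{a,b}$ has the form
\[
\omega\ot\omega'\longmapsto\omega\omega'\ot x\pm(\kappa\omega)\omega'\ot x'\pm\omega(\kappa\omega')\ot x''+(\kappa\omega)(\kappa\omega')\ot x''' .
\]
With suitable signs, depending only on $(a,b)$, this is closed exactly when $\delta x=x'+x''$ and $x'''=\pm\delta x'$. So for $a+b\leq m$, the space $N_{a,b}$ consists of the triples $(x,x',x'')\in P_{a+b}\oplus P_{a+b-1}\oplus P_{a+b-1}$ with
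\begin{gather*}
\delta x=x'+x'',\qquad x'=0\text{ if }a=0,\qquad x''=0\text{ if }b=0,\\
x(0)\in F_a,\qquad x'(0)\in F_{a-1},\qquad x(1)\in\bar F_b,\qquad x''(1)\in\bar F_{b-1}.
\end{gather*}

On $\gr_F$, the linear part of the differential comes from the action of $U'$. For $e\in U'$ one has $\del_e\kappa\omega'=\frac1b\iota_e\omega'$. Hence this linear part is dual, up to signs, to
\[
D:N_{a,b}\to N_{a,b-1},\qquad D(x,x',x'')=(x'',\delta x'',0).
\]
The linear part of $\gr_Ff$ is dual, up to signs, to
\[
\pi:(N_{a,*},D)\longrightarrow\gr^F_aL,\qquad(x,x',x'')\longmapsto x(0).
\]
By Lemma \ref{lem:lin}, it remains to show that $\pi$ is a quasi-isomorphism, where $N_{a,b}$ now denotes the space of such triples for all $a,b\geq0$. By \eqref{eq:adm}, the target vanishes in degrees below $a$. The $D$-cycles are the triples $(x,\delta x,0)$.

{\bf (The case $a>0$)} Let $z\in F_aL_{a+b}$ satisfy $\delta z\in F_{a-1}$. Then $x=(1-s)z$ defines a cycle lifting $z$. Conversely, let $(x,\delta x,0)$ be a cycle with $x(0)-\delta z\in F_{a-1}$ for some $z\in F_aL_{a+b+1}$. Put $y=(1-s)z$. Then $(y,\delta y-x,x)$ lies in $N_{a,b+1}$ and bounds the given cycle.

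{\bf (The case $a=0$)} By \eqref{eq:adm}, the conditions at $s=1$ are empty. A cycle $z\in F_0L_b$ lifts to $(z,0,0)$. Conversely, let $(x,0,0)$ be a cycle with $x(0)=\delta z$ for some $z\in F_0L_{b+1}$. Evaluation at $0$ has acyclic kernel, so $x=\delta y$ for some $y\in P$ with $y(0)=z$. Then $(y,0,x)$ bounds the given cycle.
\end{proof}

\begin{ex}
The proof uses only \eqref{eq:adm}, and not the freeness of $L$. Take $L=\kk$ in degree one, with $F_0=\bar F_0=0$. Then $C(L)$ is a polynomial algebra on a class of type $(1,1)$, and $\fl$ consists of polynomials $\varphi(u)+\psi(v)$. The algebra $C(\fe)^G$ has one generator of degree one. Its differential identifies, up to sign, two generators of degree two, with filtrations $(1,0)$ and $(0,1)$. Their common class lies in $F^1\cap\bar F^1$.
\end{ex}

\subsection{Passing to split Lie algebras}

The directions $\fl\subset\fe$ are so far neither holomorphic nor antiholomorphic. We repair this in a form which can be used again in the next subsection.

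Let $\fe=\fq\oplus\fl$ be a finite dimensional nilpotent Lie algebra which is a semidirect product of a split Lie algebra $\fq$ and a Lie algebra $\fl$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\fl$ is an ideal.
\item[(b)] $\fq$ is an ideal, and $\fl$ preserves $\fq'$ and $\fq''$.
\end{enumerate}
In both cases $\fq''\oplus\fl$ and $\fq'\oplus\fl$ are subalgebras. So $C(\fe)$ is bifiltered by the number of factors from $\fq'^*$ and from $\fq''^*$.

For a vector space $W$, let
\[
\hat\fl=\fl\ \oplus\ \bigoplus_{k\geq1}S^kW^*\ot\fl^{(k)} .
\]
This is a finite dimensional Lie algebra of polynomial maps $W\to\fl$, on which $W$ acts by translations. In case (a), let $\fe$ act on $\hat\fl$ through its quotient $\fq$, which acts on the values. In case (b), let $\fe$ act trivially. Put
\[
\fh=(\fe\times W)\ltimes\hat\fl,\qquad
\fh'=\fq'\oplus\{\varphi(0)+\varphi\mid\varphi\in\hat\fl\},\qquad
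\fh''=\fq''\oplus\fl\oplus W ,
\]
where $\varphi(0)$ is regarded as an element of $\fl\subset\fe$. The subalgebra $\fl\subset\fe$ commutes with $\hat\fl$, and $\varphi\mapsto\varphi(0)$ is a homomorphism, which is $\fq$-equivariant in case (a). Hence $\fh'$ and $\fh''$ are complementary subalgebras, and $\fh$ is split.

\begin{prop}\label{prop:split}
If $\dim W\geq j+3$, the inclusion $C(\fe)\to C(\fh)^{\GL(W)}$ is a strict $j$-equivalence. It is equivariant for all automorphisms of $\fe$ which preserve $\fq'$, $\fq''$ and $\fl$.
\end{prop}

\begin{proof}
For $\xi\in\fl^*$, let $\alpha_\xi$ be the corresponding form on $\fl\subset\fe$. Let $\beta_\xi$ and $\beta_{\xi,i}$ be the forms $\varphi\mapsto\xi(\varphi(0))$ and $\varphi\mapsto\xi(\del_{w_i}\varphi(0))$ on $\hat\fl$. Put $\gamma_\xi=\sum_idw_i\wedge\beta_{\xi,i}$. Since $S^kW$ is an exterior power only for $k\leq1$, Lemma \ref{lem:inv} shows that, in degrees $\leq j+3$, the algebra $C(\fh)^{\GL(W)}$ is free on $\fq^*$ and three copies of $\fl^*$:
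\[
\beta_\xi\text{ of type }(1,0),\qquad\alpha_\xi-\beta_\xi\text{ of type }(0,1),\qquad\gamma_\xi\text{ of type }(1,1).
\]
Modulo decomposables, $d$ vanishes on $\fe^*$ and on the $\gamma_\xi$, and $d\beta_\xi=\pm\gamma_\xi$.

The linear part of $\delb$ thus maps $\beta_\xi$ to $\pm\gamma_\xi$. Its cohomology is $\fq^*\oplus\{\alpha_\xi-\beta_\xi\}$, and $\alpha_\xi-\beta_\xi$ is the image of $\alpha_\xi$ in $\gr_F^0$. The linear part of $\del$ maps $\alpha_\xi-\beta_\xi$ to $\mp\gamma_\xi$. Its cohomology is $\fq^*\oplus\{\beta_\xi\}$, and $\beta_\xi$ is the image of $\alpha_\xi$ in $\gr^0_{\bar F}$. Now apply Lemma \ref{lem:lin} to both associated graded maps. Equivariance is clear from the construction.
\end{proof}

\subsection{From general linear groups to tori}

Kostant's theorem trades a general linear group for a torus and a nilpotent Lie algebra. Making the result split introduces a new general linear group. We will see that each repetition pushes the effect of the new group into higher degrees.

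\begin{proof}[Proof of Theorem \ref{thm:alg}]
All spaces $W_i$ below have dimension $j+3$. Apply Proposition \ref{prop:forms}, and then case (a) of Proposition \ref{prop:split} with $\fq'=U$ and $\fq''=U'$. Taking invariants under a reductive group is exact. So we obtain a split Lie algebra $\fh_0$ with an action of $H_0=G\times\GL(W_0)$, and a $j$-equivalence $C(L)\to C(\fh_0)^{H_0}$. Put $T_0=1$.

Suppose $\fh_i$ is a split Lie algebra with an action of $T_i\times H_i$, where $T_i$ is a torus and $H_i$ is a product of general linear groups. Let $S_i$ and $\fn_i$ be attached to $H_i$ as in Lemma \ref{lem:kostant}, and put $T_{i+1}=T_i\times S_i$. That lemma, applied to each bigraded piece of $C(\fh_i)^{T_i}$, shows that
\[
C(\fh_i)^{T_i\times H_i}\longrightarrow C(\fn_i\ltimes\fh_i)^{T_{i+1}}
\]
is a strict $j$-equivalence. Case (b) of Proposition \ref{prop:split} gives a split Lie algebra with underlying space
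\[
\fh_{i+1}=\fh_i\oplus\fn_i\oplus\hat\fn_i\oplus W_{i+1}.
\]
It carries an action of $T_{i+1}\times H_{i+1}$, where $H_{i+1}=\GL(W_{i+1})$, and there is a strict $j$-equivalence
\[
C(\fn_i\ltimes\fh_i)^{T_{i+1}}\longrightarrow C(\fh_{i+1})^{T_{i+1}\times H_{i+1}} .
\]
Stop at $n=j+1$, and put $\fh=\fh_n$ and $T=T_n\times S_n$. It remains to see that $C(\fh)^T=C(\fh)^{T_n\times H_n}$ in degrees $\leq n$.

Give level $0$ to $\fh_0^*$, and level $i+1$ to the duals of $\fn_i$, $\hat\fn_i$ and $W_{i+1}$. Choose bases of weight vectors in these spaces. The torus $S_i$ acts nontrivially only in levels $i$ and $i+1$. In level $i+1$, it acts trivially on $W_{i+1}^*$, and by negative roots on $\fn_i^*$ and $\hat\fn_i^*$.

Suppose a $T$-invariant monomial has a factor of level $i+1$. By invariance under the centre of $H_{i+1}$, which acts only in that level, not all such factors lie in $W_{i+1}^*$. Their product therefore has nonzero $S_i$-weight, and the monomial must also have a factor of level $i$. So an invariant monomial with a factor of level $n$ has degree at least $n+1$. Since $H_n$ acts only in level $n$, the claim follows.
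\end{proof}

\section{Complex solvmanifolds}

We now realize the algebra $C(\fh)^T$ geometrically. The role of $T$ will be played by a group of units.

\subsection{Relations among units}

The next lemma is a case of the classical description of infinity types of algebraic Hecke characters \cite{Weil}.

\begin{lem}\label{lem:units}
Let $e$ be an odd prime, and let $\kk$ be a number field containing $i$ and $2^{1/e}$. Let $\Sigma$ be its set of embeddings into $\CC$. Suppose that integers $n_\sigma$, not all zero, satisfy $\prod_{\sigma\in\Sigma}\sigma(\varepsilon)^{n_\sigma}=1$ for all $\varepsilon$ in a finite index subgroup of the units. Then at least $e$ of them are nonzero.
\end{lem}

\begin{proof}
Let $\iota=\gamma^{-1}c\gamma$ be a conjugate of complex conjugation $c$ in $\operatorname{Gal}(\bar\Q/\Q)$. Apply $\gamma$ to the relation and take absolute values. By Dirichlet's unit theorem, $n_\sigma+n_{\iota\sigma}$ is independent of $\sigma$. Summing over $\sigma$ shows that it is also independent of $\iota$. Hence $n_{\iota\iota'\sigma}=n_\sigma$ for any two such elements $\iota,\iota'$. These elements act on the roots of $x^e-2$ as the reflections of a regular $e$-gon, and all reflections occur. So the products $\iota\iota'$ act transitively on the roots, and move each $\sigma$ to at least $e$ different embeddings.
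\end{proof}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $\fh$, $T=\mathbb{G}_m^r$ and a $(j+1)$-equivalence $C(L)\to C(\fh)^T$ by Theorem \ref{thm:alg}. Enlarge $\kk\subset\CC$ so that it contains $i$ and $2^{1/e}$, for a prime $e>j+2$. A subscript $\sigma$ will denote extension of scalars along $\sigma\in\Sigma$.

{\bf (The fibre)} Regard $\fh$ as a Lie algebra over $\Q$. Let $J$ be multiplication by $i\in\kk$ on $\fh'$, and by $-i$ on $\fh''$. In $\fh\ot_\Q\CC=\bigoplus_\sigma\fh_\sigma$, the $(-i)$-eigenspace of $J$ is the subalgebra
\[
\bigoplus_{\sigma(i)=i}\fh''_\sigma\ \oplus\bigoplus_{\sigma(i)=-i}\fh'_\sigma .
\]
So $J$ is an integrable complex structure defined over $\Q$.

Choose a lattice $\fh_\Z\subset\fh$ which is a direct sum of $\mathcal O_\kk$-lattices in the weight spaces of $T$. After multiplication by a suitable integer, it is closed under the Baker--Campbell--Hausdorff product. Then
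\[
N=\exp(\fh_\Z)\backslash\exp(\fh\ot_\Q\R)
\]
is a compact complex nilmanifold. Its bicomplex of invariant forms is $I=\bigotimes_\sigma C(\fh)_\sigma$, with bidegrees transposed in the factors where $\sigma(i)=-i$. Since $J$ is rational, a theorem of Console and Fino \cite{CF} says that $I\to\cA(N)$ induces an isomorphism on Dolbeault cohomology.

Let $\mathcal U\subset\mathcal O_\kk^\times$ be torsion-free of finite index, and put $\Delta=\mathcal U^r\subset T(\kk)$. This group preserves $\fh_\Z$ and $J$, so it acts holomorphically on $N$. It acts diagonalizably on $I$, with algebraic eigenvalues. Consider a $\Delta$-invariant tensor product of weight vectors in $I$. By Lemma \ref{lem:units}, either all of its factors have weight zero, or at least $e$ of them have nonzero weight. In the second case its degree is at least $e$. Hence
\begin{equation}\label{eq:inv}
I^\Delta=\bigotimes_\sigma\big(C(\fh)^T\big)_\sigma\quad\text{in degrees}\leq j+2 .
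\end{equation}

{\bf (The total space)} Write $\Delta$ additively, and put
\[
B=(\Delta\ot\CC)/(\Delta\oplus i\Delta),\qquad X=\big((\Delta\ot\CC)\times N\big)/(\Delta\oplus i\Delta).
\]
Here $\lambda+i\lambda'$ acts on the first factor by translation, and on $N$ by $\lambda$. Then $B$ is an abelian variety, and $\pi:X\to B$ is a flat holomorphic fibre bundle with fibre $N$. Choosing logarithms extends the action of $\Delta$ on $\fh\ot_\Q\R$ to $\Delta\ot\R$, which exhibits $X$ as a solvmanifold. Identify $H(B)$ with the constant forms on $B$. We claim that the inclusion of bicomplexes
\begin{equation}\label{eq:incl}
H(B)\ot I^\Delta\longrightarrow\cA(X)
\end{equation}
induces an isomorphism on Dolbeault cohomology.

By flatness, $\Omega^p_X=\bigoplus_{a+b=p}\pi^*\Omega_B^a\ot\Omega^b_{X/B}$, and $R^q\pi_*\Omega^b_{X/B}$ is the flat bundle with fibre $H^{b,q}_{\delb}(I)$. This is a sum of flat line bundles. Their monodromies have the form $\lambda+i\lambda'\mapsto\rho(\lambda)$, for characters $\rho$ of $\Delta$ with algebraic values.

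A flat line bundle on a complex torus has no cohomology unless it is holomorphically trivial. In that case its monodromy is $\exp\circ\,\ell$, for a $\CC$-linear function $\ell$ on $\Delta\ot\CC$. Triviality of the monodromy on $i\Delta$ gives $\ell(\Delta)\subseteq2\pi\Z$. Since $\exp(2\pi)$ is transcendental, $\rho$ is trivial. Thus only $H^{b,q}_{\delb}(I)^\Delta=H^{b,q}_{\delb}(I^\Delta)$ contributes to the Leray spectral sequence. The map \eqref{eq:incl} is an isomorphism on its second page, which proves the claim.

Both sides of \eqref{eq:incl} are stable under complex conjugation, so it is a strict equivalence in all degrees. Together with \eqref{eq:inv}, this gives $(j+1)$-equivalences
\[
H(B)\ot\bigotimes_\sigma A_\sigma\longleftarrow H(B)\ot\bigotimes_\sigma C(L)_\sigma\longrightarrow\cA(X),
\]
where the filtrations are interchanged in the factors with $\sigma(i)=-i$.
\end{proof}

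\begin{proof}[Proof of Corollary \ref{cor:halves}]
Degeneration and purity are both preserved by Galois conjugation, by interchanging the filtrations, and by tensor products. So it suffices to find an admissible model of $K$ with the required property. For degeneration, take the rational minimal model with $F^1=\bar F^1=0$.

For purity, start again with the minimal model, and choose cocycles $c$ representing a basis of $H^{\geq4}$. For each $c$, adjoin generators $x$ and $y$ with $dx=0$ and $dy=x-c$. Give each $x$, and each generator of degree two, filtration equal to half its degree. Give all other generators filtration zero, and put $\bar F=F$. This model is admissible, and $F^pH^{2p}=H^{2p}$ while $F^{p+1}H^{2p}=0$.
\end{proof}

\section{Rational homotopy and the $dd^c$-condition}

\subsection{The converse to the formality theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume $(1)$. A multiplicative bigrading is given by a cocharacter of the automorphism group of the graded algebra $H(K;\Q)$. Every cocharacter is conjugate to one defined over $\bar\Q$. So we may assume that the bigrading is defined on $A=H(K;\kk)$, for a number field $\kk$. Equip $A$ with the zero differential and the filtrations by $p$ and by $q$. It is admissible because $p,q\geq1$ in positive degrees. By formality, $A\ot_\kk\CC$ is a model of $K$. The algebra in Theorem \ref{thm:A} is bigraded with zero differential, so the resulting manifold is $dd^c$ through degree $j$. This proves $(2)$.

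Let $n=\dim K$. Statement $(2)$ with $j=n+3$ implies $(3)$, by using the augmentation of the complementary factor.

Assume $(3)$. The maps in \eqref{eq:dc} are isomorphisms on cohomology in degrees $\leq n+2$. So the restriction of $\cM_K\to\cA(X)$ to the subalgebra generated in degrees $\leq n$ lifts, up to homotopy, to $\Ke d^c$. Diagram \eqref{eq:dc} also identifies the algebras $H_{d^c}$ and $H(X)$ modulo degrees $>n$. Compose the lift with the projection to $H_{d^c}$ and with the retraction onto $H(K;\CC)$. Send all generators of degree $>n$ to zero. This defines a cdga map $\cM_K\to H(K;\CC)$ which induces the identity on cohomology. Hence $K$ is formal over $\CC$, and therefore over $\Q$ by \cite[Thm.~12.1]{Sul}.
\end{proof}

\subsection{An obstruction from holomorphic forms}

Choose six distinct odd primes $a_k,b_k$, for $k=1,2,3$. Put
\[
w_k=a_kb_k,\qquad c_k=w_1+w_2+w_3-2w_k .
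\]
We require the six odd numbers $w_k,c_k$ to be positive and distinct. This holds if the primes lie in an interval $[t,1.1t]$ and the $w_k$ do not form an arithmetic progression. In particular, all these numbers can be made as large as we wish. Let $V_k$ be a symplectic vector space over $\Q$ with
\[
\dim V_k>\binom{2w_k}{w_k}.
\]

Let $R$ be the graded-commutative algebra generated by elements $x_k,y_k,z_k$ of degrees $2a_k,2b_k,c_k$, and by the spaces $V_k$ in degree $w_k$, with the following relations. There are nonzero elements $\omega_k$ of degree $2w_k$, annihilated by $R^{>0}$, such that
\begin{gather*}
x_k^{b_k}=y_k^{a_k}=\omega_k,\qquad vv'=\langle v,v'\rangle\,\omega_k\quad\text{for }v,v'\in V_k,\\
z_2z_3=\omega_1,\qquad z_3z_1=\omega_2,\qquad z_1z_2=\omega_3 .
\end{gather*}
All other products of two distinct generators vanish. Thus $R$ is finite dimensional, and each of $x_k,y_k,z_k$ spans its graded piece.

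\begin{prop}\label{prop:obstr}
Suppose $R$ vanishes above degree $j$, and $X$ is $dd^c$ through degree $j$. Then $R\ot\CC$ is not a retract of the graded algebra $H(X;\CC)$.
\end{prop}

\begin{proof}
Let $\iota:R\ot\CC\to H(X;\CC)$ have a left inverse $\rho$.

We first show that $\iota(\omega_k)$ has no component of type $(2w_k,0)$. In degrees $l\leq j$, the component of $\iota(x)$ of type $(l,0)$ is represented by a unique holomorphic form $\eta(x)$, and $\eta$ is multiplicative. Suppose $\eta(\omega_k)\neq0$. Choose a $2w_k$-dimensional subspace $E$ of a holomorphic tangent space on which $\eta(\omega_k)$ does not vanish. The identity
\[
\eta(v)\wedge\eta(v')=\langle v,v'\rangle\,\eta(\omega_k)
\]
shows that restriction to $E$ embeds $V_k\ot\CC$ into $\Lambda^{w_k}E^*$. This contradicts the choice of $\dim V_k$. The same argument with antiholomorphic forms excludes a component of type $(0,2w_k)$.

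Now let $h_t$ act on $H^{p,q}(X)$ by $t^p$, for $p+q\leq j$. Then $g_t=\rho\circ h_t\circ\iota$ is an algebra endomorphism of $R\ot\CC$, and $g_1$ is the identity. On $R^l$, it is a polynomial in $t$ of degree at most $l$. Write
\[
g_tx_k=\lambda_k(t)x_k,\qquad g_ty_k=\mu_k(t)y_k,\qquad g_tz_k=\nu_k(t)z_k ,
\]
with nonzero polynomials $\lambda_k,\mu_k,\nu_k$. Then $g_t$ multiplies $\omega_k$ by $\lambda_k^{b_k}=\mu_k^{a_k}$. It follows that $a_k$ divides $\deg\lambda_k$, which is at most $2a_k$. So $\lambda_k^{b_k}$ has degree $0$, $w_k$ or $2w_k$. By the previous paragraph, its coefficients of $t^0$ and $t^{2w_k}$ vanish. Its degree is therefore $w_k$. The relations among the $z_k$ now give
\[
2(\deg\nu_1+\deg\nu_2+\deg\nu_3)=w_1+w_2+w_3 ,
\]
which is impossible because the right side is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $R$ as above with $R^l=0$ for $0<l\leq r$. Let $Y$ be a rational Hodge structure of weight one and rank two, and put
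\[
R'=\bigoplus_lR^l\ot S^lY .
\]
This is a graded-commutative algebra with a multiplicative Hodge structure. A vector in $Y$, together with a linear form taking the value $1$ on it, exhibits $R$ as a retract of $R'$.

For a large even number $n$, let $R''$ be the square-zero extension of $R'$ by its dual module, with $(R'^l)^*(-n)$ placed in degree $2n-l$. Let $Z$ be a rational Hodge structure of rank two and of large odd weight $w$, placed in degree $w$. Then $R''\ot\Lambda Z$ is a Poincar\'e duality algebra with a multiplicative Hodge structure, and it retracts onto $R$. Its formal dimension $2n+2w$ is congruent to $2$ modulo $4$, and its Euler characteristic is zero.

By \cite[Thm.~2.4]{Mil}, applied with vanishing rational Chern classes, every simply connected rational Poincar\'e duality space of formal dimension at least six with these two properties is rationally equivalent to a closed simply connected almost complex manifold. Let $M$ be such a manifold for the formal space with cohomology $R''\ot\Lambda Z$. It satisfies $(1)$ and $(2)$, and $(3)$ follows from Proposition \ref{prop:obstr}. The last assertion holds because $H(M)$ is a retract of $H(M\times N)$.
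\end{proof}

\begin{rmk}
Give $R^l$ the type $(l,0)$. The resulting bifiltered algebra satisfies every condition for admissibility except $F^kA^k=0$. By Proposition \ref{prop:obstr}, the conclusion of Theorem \ref{thm:A} fails for it.
\end{rmk}

\begin{ques}
Is every simply connected formal finite complex with even rational cohomology a complex homotopy retract of a manifold satisfying the $dd^c$-condition in all degrees? Is every simply connected finite complex such a retract of a $dd^c+3$-manifold? Theorem \ref{thm:A} does not settle the second question even in low degrees, because the purity defects of the factors $A_\nu$ add up.
\end{ques}

\end{document}
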